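\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Ga{\Gamma}
\newcommand\FF{\mathbb{F}}
\newcommand\MM{\mathcal{M}}
\newcommand\GG{\mathcal{G}}
\newcommand\bG{\mathbf{G}}
\newcommand\bK{\mathbf{K}}
\newcommand\ov{\overline}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}} \newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}} \newcommand\Cay{\mathrm{Cay}} \newcommand\diam{\mathrm{diam}}
\newcommand\GL{\mathrm{GL}} \newcommand\GaL{\Gamma\mathrm{L}} \newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}} \newcommand\SU{\mathrm{SU}} \newcommand\Sp{\mathrm{Sp}}
\newcommand\Sz{\mathrm{Sz}} \newcommand\Bil{\mathrm{Bil}} \newcommand\Alt{\mathrm{Alt}}
\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
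\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Two-geodesic transitive graphs of affine type]{Two-geodesic transitive graphs of affine type in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $2$-geodesic transitive if its automorphism group is transitive on its arcs and on its geodesics of length $2$. Ivanov and Praeger classified the $2$-arc transitive graphs with a primitive affine group, and Jin asked for the corresponding classification of $2$-geodesic transitive graphs. We obtain it in all dimensions and all characteristics, including $2$ and $3$, apart from finitely many graphs in total. The graphs of girth $3$ that occur are Hamming graphs, affine polar graphs, certain complements of these in characteristic $2$, bilinear and alternating forms graphs, affine half-spin and $E_6$ graphs, halved and folded halved cubes, and Cayley graphs on highest weight vectors of $\SL_n(q)$, $\SU_3(q)$ and $\Sz(q)$. This determines all but finitely many of the vertex-quasiprimitive $2$-geodesic transitive graphs of prime power order.
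\end{abstract}

\maketitle

\noindent{\small\textsc{Keywords.} $2$-geodesic transitive graph, affine primitive group, normal Cayley graph}

\section{Introduction}

Graphs in this paper are finite, simple and undirected. A {\it $2$-arc} of a graph $\Ga$ is a triple $(u,v,w)$ of distinct vertices with $v$ adjacent to $u$ and $w$. It is a {\it $2$-geodesic} if $u$ and $w$ are at distance $2$. For $G\le\Aut(\Ga)$, a connected non-complete graph $\Ga$ is {\it $(G,2)$-geodesic transitive} if $G$ is transitive both on arcs and on $2$-geodesics. When $G=\Aut(\Ga)$ we call $\Ga$ {\it $2$-geodesic transitive}. Such a graph fails to be $2$-arc transitive exactly when it has girth $3$. A primitive group has {\it affine type} if its socle is an elementary abelian $p$-group, and $p$ is then its {\it characteristic}.

The $2$-arc transitive graphs with a primitive affine group were classified by Ivanov and Praeger~\cite{IP}, and Li~\cite{Li} went on to determine the basic $2$-arc transitive graphs of prime power order. The study of $2$-geodesic transitivity began with Devillers, Jin, Li and Praeger~\cite{DJLP13,DJLP14}. Jin~\cite{Jin} reduced the vertex-quasiprimitive graphs of prime power order to the affine case (see Proposition~\ref{jin}) and left that case open.

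\begin{problem}[{\cite[Problem 1.4]{Jin}}]\label{problem}
Classify the $2$-geodesic transitive graphs that are not $2$-arc transitive and whose automorphism group is quasiprimitive of affine type.
\end{problem}

Huang, Feng, Zhou and Yin~\cite{HFZY} solved this problem for graphs of order $p^n$ with $n\le3$. The affine graphs also appear as an undetermined case in the recent reduction for order $2p^n$ in \cite{PWZZ}. Under the global hypothesis of distance transitivity, the affine graphs are known by work of Liebeck~\cite{Lie87}, van Bon and others, see \cite{vB}. Those results do not settle Problem~\ref{problem}, whose hypothesis concerns only vertices at distance at most $2$.

Our main result solves the problem, for all primes and dimensions together, up to a finite set of graphs. Below, $q$ is a prime power.

\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of graphs with the following property. A graph $\Ga\notin\mathcal E$ of girth $3$ is $(G,2)$-geodesic transitive for some primitive group $G$ of affine type if and only if it is one of the following:
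\begin{itemize}
\item[(1)] a Hamming graph $H(d,q)$, or the complement of $H(2,2^m)$;
\item[(2)] an affine polar graph $VO^\pm_{2m}(q)$, or the complement of $VO^\pm_{2m}(2)$;
\item[(3)] a bilinear forms graph $\Bil(m,n,q)$, an alternating forms graph $\Alt(n,q)$, the affine half-spin graph $VD_5(q)$, or the affine $E_6$ graph $VE_6(q)$;
\item[(4)] the halved $n$-cube with $n\ge5$ odd, or the folded halved $n$-cube with $n\ge8$ even;
\item[(5)] a graph $\GG(T,\chi)$ with $T=\SL_n(q)$, $\SU_3(q)$ or $\Sz(q)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
With finitely many exceptions, a $2$-geodesic transitive graph of prime power order with quasiprimitive automorphism group is $2$-arc transitive, is listed in Theorem~\ref{main}, or is the complement of $H(2,q)$ with $q$ odd.
\end{corollary}

A graph is {\it locally connected} if every vertex neighbourhood induces a connected subgraph. For such graphs the local hypothesis forces the global one.

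\begin{corollary}\label{cor2}
All but finitely many locally connected $2$-geodesic transitive graphs of prime power order with quasiprimitive automorphism group are distance transitive.
\end{corollary}

\noindent{\bf Remark:} The graphs are defined in Section~\ref{Examples}. The set $\mathcal E$ depends on neither the prime nor the dimension. It is not empty (Example~\ref{sporadic}), and we do not determine it, so this finite part of Problem~\ref{problem} remains open. The proof uses the classification of finite simple groups.

\medskip

Write $\Ga=\Cay(V,S)$ with $V$ a vector space. In characteristic $2$ the prime field gives $S$ no geometric structure, and family (4) and the complements in (1) and (2) are special to this case. Our main tool works in every characteristic. It is the monoid of all linear maps, invertible or not, that preserve $S\cup\{0\}$. We show that this monoid contains the whole enveloping algebra of any subgroup with a large centraliser. The units of that algebra are then automorphisms of $\Ga$, and its singular elements move $S$ into small subspaces.

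The paper is organised as follows. Section~\ref{Prelim} collects the results we quote, Section~\ref{Examples} describes the graphs, and Section~\ref{Monoid} introduces the monoid. Section~\ref{Disconnected} treats locally disconnected graphs and graphs of diameter $2$. The remaining case is reduced to almost simple groups in Section~\ref{Reduction}, and the proofs are completed in Section~\ref{Proof}.

\section{Preliminaries}\label{Prelim}

Groups act on the right. For a vector space $V$ we put $V^\#=V\setminus\{0\}$, and for $X\le\GL(V)$ we write $\FF_p[X]$ for the subring of $\End(V)$ generated by $X$. The {\it density} of a subset is its proportion of the ambient set, and $f\gg g$ means $g=O(f)$. For standard facts on groups of Lie type we refer to \cite{GLS,KL}.

The first result is due to Jin. We use the form recorded in \cite[Section 2]{HFZY}.

\begin{proposition}\label{jin}
Let $\Ga$ be a $2$-geodesic transitive graph of girth $3$ and prime power order, with $\Aut(\Ga)$ quasiprimitive. Then $\Ga$ is the Schl\"afli graph or its complement, a Hamming graph, or the complement of $H(2,q)$, or else $\Aut(\Ga)$ is primitive of affine type.
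\end{proposition}

\begin{proposition}[\cite{Lie87}; see also {\cite[Table 3]{Skr}}]\label{rank3}
With finitely many exceptions, if $V{:}H$ is a primitive affine group of rank $3$, then $H\le\GaL_1(|V|)$, or one of its two orbital graphs is $H(2,q)$ (with $H$ preserving a decomposition $V=V_1\oplus V_2$), $\Bil(2,n,q)$, $VO^\pm_{2m}(q)$, $\Alt(5,q)$, $VD_5(q)$, or the Suzuki--Tits ovoid graph on $\FF_q^4$.
\end{proposition}

\begin{proposition}[Hering; see {\cite[Appendix 1]{Lie87}}]\label{hering}
With finitely many exceptions, a linear group $Y$ transitive on the non-zero vectors of a space of order $Q$ lies in $\GaL_d(q)$, where $q^d=Q$, and either $d=1$ or $Y$ has a normal subgroup $\SL_d(q)$, $\Sp_d(q)$ or $G_2(q)$ (the last with $d=6$ and $q$ even). In particular, $Y$ induces a group of order $O(\log Q)$ on each of its abelian chief factors.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1.2]{Bors}}]\label{bors}
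If $T$ is quasisimple, then every orbit of $\Aut(T)$ on $T$ has length $o(|T|)$ as $|T|\to\infty$.
\end{proposition}

\begin{proposition}[\cite{LS}; see {\cite[Table 5.3.A]{KL}}]\label{cross}
A non-trivial projective representation of a simple group of Lie type over $\FF_q$, in non-defining characteristic, has dimension $\gg q^e$. Here $e=n-1$ for linear and unitary groups, $e=n/2$ for symplectic groups, and $e=n-3$ for orthogonal groups with $n\ge7$, where $n$ is the natural dimension. One may take $e=3/2,2,3,5,5$ for ${}^2B_2,{}^2G_2,G_2,{}^3D_4,{}^2F_4$, and $e=8$ for the other exceptional groups.
\end{proposition}

\begin{proposition}[Curtis, Steinberg; see \cite{Cur} and {\cite[Section 2.8]{GLS}}]\label{weights}
Let $T$ be a simply connected group of Lie type in characteristic $p$, let $B$ be a Borel subgroup, and put $U=O_p(B)$. Let $V$ be an irreducible $\FF_pT$-module and $F=\End_T(V)$. Then $C_V(U)$ has dimension $1$ over $F$ and is an irreducible $\FF_pB$-module. Its stabiliser $P$ is parabolic, and $V$ is determined by $P$ and the $B$-module $C_V(U)$. Moreover $V\otimes_F\ov\FF_p$ is the restriction of an irreducible highest weight module for the algebraic group.
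\end{proposition}

The {\it highest weight vectors} of $V$ are the non-zero vectors fixed by some Sylow $p$-subgroup of $T$.

\begin{proposition}[\cite{Asch,Lie85}; see also \cite{KL,BHR}]\label{classical}
Fix $c>0$. Let $T$ be a quasisimple classical group over $\FF_q$ whose natural module $M$ has dimension $n$, large in terms of $c$.
\begin{itemize}
\item[(1)] In an almost simple group with socle $T/Z(T)$, a core-free maximal subgroup of index at most $q^{cn}$ stabilises a subspace, or a pair of subspaces, of bounded dimension or codimension, or else $T$ is symplectic, $q$ is even and the subgroup stabilises a quadratic form.
\item[(2)] A non-trivial absolutely irreducible $T$-module in defining characteristic of dimension at most $cn$ is $M$ or $M^*$, up to a field automorphism.
\end{itemize}
Furthermore, an irreducible subgroup of $\GaL_d(q)$ not containing $\SL_d(q)$ has order $O(q^{d(d+1)/2+1}\log q)$ if $d\ge3$, and $O(q^{5/2}\log q)$ if $d=2$.
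\end{proposition}

\begin{proposition}[{\cite[Theorem 0.5]{LP}}]\label{LP}
Let $\bG$ be an adjoint simple algebraic group of bounded rank in positive characteristic. A finite subgroup of $\bG$ either lies in a proper closed subgroup of bounded degree, or lies between $(\bG_\tau)'$ and $\bG_\tau$ for some Steinberg endomorphism $\tau$.
\end{proposition}

The closed orbit argument in the next proof is a standard way to exclude dense double cosets; compare Brundan~\cite{Bru}.

\begin{lemma}\label{parabolic}
Let $H$ be an almost simple permutation group of degree $\nu>1$ whose socle $T$ is transitive and of Lie type, of bounded rank over $\FF_q$. Suppose that a point stabiliser $K$ has an orbit of length at least $\nu/3$, and put $K_0=K\cap T$. Then $|K_0|\gg|T|^{1/2}/\log q$. If $q$ is large, then $K$ normalises a proper parabolic subgroup of $T$, and $K_0$ lies in no proper Levi subgroup.
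\end{lemma}

\begin{proof}
As $|\Out(T)|=O(\log q)$, some double coset $K_0gK_0$ in $T$ has size $\gg|T|/\log q$. This gives the first assertion. Write $T=(\bG_\sigma)'$.

We claim that no subgroup of bounded index in $K_0$ lies in a proper connected reductive $\sigma$-stable subgroup $\bK$. Let $\mathbf S$ be a maximal torus of $\bK$. If $N_\bG(\mathbf S)\le\bK$, then $\bK$ has the same rank and Weyl group as $\bG$, so $\bK=\bG$. Hence $\mathbf S$ fixes a second point of the affine variety $\bG/\bK$. A point fixed by $\mathbf S$ has a closed $\bK$-orbit, and disjoint closed orbits are separated by invariant functions. So no $\bK$-orbit is dense, and $\dim(\bK\cap\bK^g)>2\dim\bK-\dim\bG$ for every $g$. Counting fixed points of $\sigma$ gives $|\bK_\sigma g\bK_\sigma|=O(|T|q^{-1/2})$ for all $g\in T$. This proves the claim, and with it the last assertion.

Suppose that $(\bG_\tau)'\le K_0\le\bG_\tau$. Then $\sigma$ centralises $(\bG_\tau)'$, so it is a power of $\tau$, and the bound on $|K_0|$ forces $\sigma=\tau^2$. For $g\in T$ the element $z=g^{-1}g^\tau$ is inverted by $\tau$, and $C_\bG(z)_\tau\le\bG_\tau\cap\bG_\tau^g$. Since $\dim C_\bG(z)>0$, all double cosets of $K_0$ again have size $O(|T|q^{-1/2})$, a contradiction.

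By Proposition~\ref{LP}, $K_0$ lies in a proper closed subgroup of bounded degree. Intersect its images under the group generated by $\sigma$ and the extensions to $\bG$ of the elements of $K$. The result is invariant, contains $K_0$ and still has bounded degree. By the claim its unipotent radical is non-trivial. So $K$ normalises a non-trivial unipotent subgroup of $T$, and the Borel--Tits theorem finishes the proof.
\end{proof}

The next lemma is a form of the known bound for two-query locally decodable codes, see Dvir and Shpilka~\cite{DS}. Two points of a set $\Omega$ in a projective space are {\it joined} if the line through them contains a third point of $\Omega$.

\begin{lemma}\label{SG}
Suppose that $\Omega$ has $\nu$ points and spans a vector space of dimension $d$, and that each point is joined to at least $\delta\nu$ others. Then $\delta d\le\log_2\nu+2$.
\end{lemma}

\begin{proof}
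Choose a basis $e_1,\dots,e_d$ from the points of $\Omega$. Represent each point by the vector whose first non-zero coordinate is $1$, and let $\nu_i$ count the points of $\Omega$ for which this is coordinate $i$. On a line through $e_i$, either the points other than $e_i$ differ only in coordinate $i$, or all but one of them have their first non-zero entry there. So at least $\delta\nu-2\nu_i$ representatives agree with another one outside coordinate $i$. For a uniformly random representative, the entropy of coordinate $i$ given the others is thus at least $\delta-2\nu_i/\nu$. These conditional entropies sum to at most $\log_2\nu$.
\end{proof}

We also need an elementary remark. Let $R/Z$ be a chief factor of a group and an $r$-group, with $r$ prime, $R$ non-abelian, and $Z$ cyclic and central in $R$. Then $Z(R)=Z$, so commutators define a non-degenerate alternating form on $R/Z$, and $|R/Z|=r^{2a}$. The map
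\begin{equation}\label{kappa}
\kappa:R/Z\to Z/Z^r\cong\FF_r,\qquad gZ\mapsto g^rZ^r
\end{equation}
is linear if $r$ is odd and quadratic if $r=2$. Its non-trivial zeros are the non-trivial cosets that contain an element of order $r$, and they exist if $r^{2a}>4$.

\section{Examples}\label{Examples}

Let $S=-S$ be a subset of $V^\#$ spanning $V$, and put $S_0=S\cup\{0\}$. Two vectors are adjacent in $\Cay(V,S)$ if their difference lies in $S$. Call an ordered pair $(x,y)$ of vectors of $S$ {\it far} if $x-y\notin S_0$. If $H\le\GL(V)$ preserves $S$, then a non-complete graph $\Cay(V,S)$ is $(V{:}H,2)$-geodesic transitive exactly when $H$ is transitive on $S$ and on far pairs. The group $V{:}H$ is primitive exactly when $H$ is irreducible over the prime field, which holds in all the examples below.

The graphs in the first four examples are well known and distance transitive \cite{BCN}.

\begin{example}
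The graph $H(d,q)$, with $d\ge2$ and $q=p^m\ge3$, has $V=V_1\oplus\dots\oplus V_d$ with $|V_i|=q$, and $S=\bigcup V_i^\#$. The group $\GL_m(p)\wr\Sy_d$ is transitive on far pairs. If $d=p=2$, the same holds for the complement, because $\GL_m(2)$ is $2$-transitive on $V_i^\#$.
\end{example}

\begin{example}
For $VO^\pm_{2m}(q)$, with $m\ge2$, the set $S$ consists of the non-zero singular vectors of a non-degenerate quadratic form. By Witt's lemma the similarities are transitive on far pairs. For the complement with $q=2$, the far pairs are the pairs of distinct orthogonal non-singular vectors, and Witt's lemma applies again.
\end{example}

\begin{example}
For $\Bil(m,n,q)$, with $m,n\ge2$, take the $m\times n$ matrices of rank $1$. For $\Alt(n,q)$, with $n\ge4$, take the alternating $n\times n$ matrices of rank $2$. Changes of basis are transitive on far pairs. For $VD_5(q)$ and $VE_6(q)$ take the highest weight vectors of the modules of dimension $16$ and $27$. Each group is transitive on pairs of non-collinear points, and its torus together with the scalars rescales the two points independently.
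\end{example}

\begin{example}
The halved $n$-cube has as $V$ the even weight vectors of $\FF_2^n$, and as $S$ those of weight $2$. For even $n$, factoring out the all-ones vector gives the folded halved $n$-cube. For $n$ as in Theorem~\ref{main}, far pairs correspond to disjoint $2$-sets, and we take $H=\Sy_n$.
\end{example}

\begin{example}\label{GTchi}
Let $T=\SL_n(q)$, $\SU_3(q)$ or $\Sz(q)$, in characteristic $p$, and let $P$ be a point stabiliser in its usual $2$-transitive action. Then $P/O^{p'}(P)$ is $\FF_q^*$, $\FF_{q^2}^*$ or $\FF_q^*$, respectively. Let $F$ be a field of characteristic $p$ with $|F|\ge3$, and let $\chi:P\to F^*$ be a homomorphism with
\[
\chi(\FF_q^*)=F^*.
\]
There is a unique irreducible $\FF_pT$-module $V(\chi)$ whose highest weight space has stabiliser $P$ and affords $\chi$. Let $S$ be its set of highest weight vectors. Provided that $S\ne V(\chi)^\#$, which excludes the natural module of $\SL_n(q)$, put $\GG(T,\chi)=\Cay(V(\chi),S)$.

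The set $S_0$ is a union of $1$-spaces over $F$, which $T$ permutes $2$-transitively. The torus fixing two of them acts on them by scalars with ratio $\chi(t^{q+1})$ for $\SU_3(q)$, and $\chi(t^2)$ for $\Sz(q)$. In the linear case the module extends to $\GL_n(q)$, and the ratio is $\chi(t_1/t_2)$. Adjoining $F^*$, we get a group transitive on pairs of vectors from different $1$-spaces. As the graph is not complete, these are the far pairs. So $\GG(T,\chi)$ is $2$-geodesic transitive of girth $3$, and is not locally connected.
\end{example}

This family contains the Hermitian forms graphs of girth $3$ and the Suzuki--Tits ovoid graphs. Related codes are studied by Hawtin~\cite{Haw}.

\begin{example}\label{sporadic}
For $n=23$ or $24$, let $V$ be the span of the vectors of weight $2$ in $\FF_2^n$ modulo the Golay code, and let $S$ be the set of these vectors. As the Mathieu group $\mathrm M_n$ is $4$-transitive, we obtain two members of $\mathcal E$, of order $2^{11}$ and valencies $253$ and $276$.
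\end{example}

\section{The monoid of a Cayley graph}\label{Monoid}

From now on $\Ga=\Cay(V,S)$ is a non-complete graph of girth $3$, where $V$ is a vector space over $\FF_p$. We let $H$ be the full stabiliser of $S$ in $\GL(V)$, and assume that $H$ is irreducible and is transitive on $S$ and on far pairs. Put $k=|S|$, and let $b$ be the number of vectors far from a given one. The {\it far graph} has vertex set $S$ and the far pairs as edges. Part (1) below is from \cite{DJLP13}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] The subgraph induced on $S$ is a disjoint union of cliques or has diameter $2$.
\item[(2)] If $\Ga$ is locally disconnected or $\diam(\Ga)\ge3$, then the far graph is connected, and every proper block of $H$ on $S$ is a clique of $\Ga$.
\item[(3)] If $\diam(\Ga)\ge3$, then $k<3b$, and a normal subgroup of $H$ containing $-1$ cannot have exactly two orbits on $S$.
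\end{itemize}
\end{lemma}

\begin{proof}
(1) If one far pair has a common neighbour in $S$, then all do.

(2) Connectivity is clear in the locally disconnected case. Otherwise take a geodesic $(x,0,y,w)$. A component of the far graph not containing $x$ and $y$ would consist of more than $b$ common neighbours of $x$ and $y$. These are neighbours of $y$ at distance $2$ from $w$, and there are only $b$ of those. So the far graph is connected. A block containing one far pair is a union of its components, hence is $S$.

(3) The closed neighbourhood of a vertex has $b$ elements outside that of an adjacent vertex, and vertices at distance $3$ have disjoint closed neighbourhoods. So $k+1\le3b$. If $x,y,z\in S$ and $x+y+z$ is at distance $3$ from $0$, then $(x,-y)$, $(y,-z)$ and $(x,-z)$ are far. Now apply (2).
\end{proof}

For the rest of this section assume that the far graph is connected. Define
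\[
\MM=\{\phi\in\End(V)\mid S_0\phi\subseteq S_0\}.
\]
This is a monoid whose group of units is $H$. For $g\in H$ we have $1-g\in\MM$ exactly when no pair $(x,xg)$ is far.

\begin{lemma}\label{ring}
Let $X\le H$ with $\FF_p[X]\not\subseteq\MM$. Then some far pair has the form $(x\phi,x\psi)$ with $x\in S$ and $\phi,\psi\in\MM\cap\FF_p[X]$, and $|H:C_H(X)|\ge b$.
\end{lemma}

\begin{proof}
If there is no such pair, then $\MM\cap\FF_p[X]$ is closed under subtraction. As it contains $X$, it is then all of $\FF_p[X]$. So such a pair exists. It is fixed by $C_H(X)\cap H_x$, and its orbit has length $kb$. Hence $kb\le k|H:C_H(X)|$.
\end{proof}

\begin{lemma}\label{algebra}
\begin{itemize}
\item[(1)] If $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_d$ with $d\ge2$, and $S$ meets $V_1$, then $\Ga$ is a Hamming graph.
\item[(2)] Let $A_1,\dots,A_d$ be pairwise commuting unital subrings of $\End(V)$, contained in $\MM$ and permuted transitively by $H$. If $A_1$ is not a field, then $\Ga$ is a Hamming graph or a bilinear forms graph.
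\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $S\subseteq\bigcup V_i$. Vectors of $S$ in different summands are far, so those in the same summand are not. Thus $S_0\cap V_i$ is a subspace, and it spans $V_i$.

(2) The radicals of the $A_i$ generate a nilpotent $H$-invariant ideal of the ring generated by the $A_i$, so they vanish. The non-zero products of primitive central idempotents, one from each $A_i$, lie in $\MM$ and decompose $V$. By (1) we may assume that $A_i\cong\mathrm M_s(E)$ with $E$ a field and $s\ge2$. Write $V=U_i\otimes_EW_i$ with $A_i=\End_E(U_i)$, and let $\rho_i(v)$ be the tensor rank of $v$ in this decomposition. This is the composition length of $vA_i$, so $H$ permutes the functions $\rho_i$.

Choose primitive idempotents $e_i\in A_i$ with non-zero product. Some $x\in S$ is fixed by all of them, so every $\rho_i$ equals $1$ on $S$. Choose units $g_i\in A_i$ with $e_ig_ie_i=0$. If $|J|\ge2$, then $x-x\prod_{i\in J}g_i$ has $\rho_i=2$ exactly for $i\in J$, and is at distance $2$ from $0$. The vectors at distance $2$ form one $H$-orbit. Hence $d\le2$, and if $d=2$ then they all have $\rho_1=2$. The latter also holds for $d=1$, since $\dim W_1\ge2$ as $\Ga$ is not complete.

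Now $S_0=\{u\otimes w\mid u\in U_1,\ w\in C\}$ for some spanning subset $C$ of $W_1$ closed under scalars. No vector $u\otimes(w-w')$ is at distance $2$ from $0$. So $C$ is closed under subtraction, and $C=W_1$.
\end{proof}

\begin{lemma}\label{depth}
\begin{itemize}
\item[(1)] Every $p$-subgroup $U$ of $H$ has an orbit on $S$ in which any two distinct vectors are far.
\item[(2)] Let $1\ne X\le H$ be completely reducible, with $1-g\in\MM$ for all $g\in X$. For $N\trianglelefteq X$ let $V_N$ be the sum of the irreducible submodules with kernel $N$. Then $S$ meets some $V_N$ with $N\ne X$.
\item[(3)] Let $X\trianglelefteq H$ be intransitive on $S$. Then $1-g\in\MM$ for all $g\in X$. If $\Ga$ is not a Hamming graph, then $X$ is faithful on each irreducible $X$-submodule of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $x\in S$ in the last term of the series $V>[V,U]>[V,U,U]>\cdots$ that meets $S$. Differences of vectors of $xU$ lie in the next term.

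(2) The set $S\cap[V,X]$ is not empty. Choose $x$ in it with the fewest non-zero components in the $V_N$. Suppose that it has two, for $N$ and $N'$, where $N\not\le N'$. Some $g\in N$ moves the second component. Then $x-xg\in S$ has fewer non-zero components, a contradiction.

(3) The $X$-orbits are cliques by Lemma~\ref{basic}(2). Now use (2) and Lemma~\ref{algebra}(1).
\end{proof}

\begin{lemma}\label{cyclic}
Assume that $\Ga$ is neither a Hamming graph nor a bilinear forms graph. Let $\{X_1,\dots,X_d\}$ be a conjugacy class of pairwise commuting non-abelian subgroups of $H$, and put $W_i(x)=x\FF_p[X_i]$.
\begin{itemize}
\item[(1)] Let $\phi\in\MM$ lie in some $\FF_p[X_j]$ or centralise every $X_i$. If $x\in S$ and $x\phi\ne0$, then $\dim W_i(x\phi)=\dim W_i(x)$ for all $i$.
\item[(2)] We have $|H:C_H(X_1)|\ge b$, and each far pair $(x,y)$ satisfies $W_i(x)=W_i(y)$ for some $i$.
\item[(3)] If $d=1$, then $W_1(x)=V$ for every $x\in S$.
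\end{itemize}
\end{lemma}

\begin{proof}
The module $W_i(x\phi)$ is a submodule or a homomorphic image of $W_i(x)$, and $\sum_i\dim W_i$ is constant on $S$. This proves (1). By Lemma~\ref{algebra}(2), $\FF_p[X_1]\not\subseteq\MM$. The far pair supplied by Lemma~\ref{ring} has $W_1(x\phi)=W_1(x)=W_1(x\psi)$ by (1), and (2) follows. Part (3) follows from (2), as the far graph is connected.
\end{proof}

\section{Locally disconnected graphs and graphs of diameter two}\label{Disconnected}

Suppose that Theorem~\ref{main} is false. By Section~\ref{Examples}, there is then an infinite sequence of pairwise non-isomorphic graphs $\Ga$, as at the start of Section~\ref{Monoid}, none of which is listed in the theorem. We work towards a contradiction. All asymptotic notation, and the words ``bounded'' and ``large'', refer to this sequence, and we pass to subsequences freely.

\begin{lemma}\label{disconnected}
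Only finitely many graphs in the sequence are locally disconnected.
\end{lemma}

\begin{proof}
Assume that all are. If $x,y\in S$ are adjacent, then $x-y$ lies in $S$ and is adjacent to $x$. So the cliques partitioning $S$ are $\ell_1^\#,\dots,\ell_m^\#$, for subspaces $\ell_i$ of order $Q\ge3$. Their sum is not direct, as $\Ga$ is not a Hamming graph. By Lemma~\ref{algebra}(2), the endomorphisms preserving every $\ell_i$ form a field $F$. Thus $Z=F^*$ is the kernel of the $2$-transitive action of $H$ on the $\ell_i$.

The stabiliser $H_{12}$ of $\ell_1$ and $\ell_2$ is transitive on $\ell_1^\#\times\ell_2^\#$. Hence
\begin{equation}\label{noniso}
\text{$\ell_1$ and $\ell_2$ are non-isomorphic irreducible $\FF_pH_{12}$-modules.}
\end{equation}
Also $(Q-1)^2\le|Z|\,m!\le(Q-1)m!$, so $m\to\infty$. By Lemma~\ref{basic}(2), every normal subgroup of $H$ not contained in $Z$ is transitive on $S$.

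\medskip\noindent{\bf Case 1:} $H/Z$ is affine, with socle $R/Z$ an $r$-group.

Since $R/Z\le(H/Z)'$, the group $R$ centralises $Z$. So $R$ is nilpotent, and is a $p'$-group because $H$ is irreducible. It is regular on $S$, as $|R|\le m(Q-1)$. Thus $H_x$, for $x\in S$, is transitive on $R\setminus Z$ by conjugation.

Suppose that $R$ is abelian. The external direct sum $I=\bigoplus\ell_i$ is a cyclic semisimple $R$-module, so each submodule has a unique complement. Hence the kernel of $I\to V$ has an $H$-invariant complement. By \eqref{noniso}, the associated projection preserves each $\ell_i$, so it is $0$ or $1$. This contradicts the fact that the sum is not direct.

So $R$ is non-abelian. By the remark on \eqref{kappa}, some element of $R\setminus Z$ has order $r$, and hence all do. Thus $R$ has exponent $r$, $r$ is odd and $|Z|=r$. The group $H_x$ acts faithfully on $R/Z$, is transitive on its non-zero vectors, and preserves an alternating form up to scalars. By Proposition~\ref{hering} it has a non-trivial abelian normal $r'$-subgroup $D$. The operation $u+v=uv[v,u]^{1/2}$ makes $R$ an $\FF_rH_x$-module. The $D$-eigenspace containing $Z$ is $H_x$-invariant, so it is $Z$ or $R$. In the first case $Z$ has an $H_x$-invariant complement, contrary to transitivity on $R\setminus Z$. In the second, $D$ acts by scalars $\alpha$, and commutators give $\alpha^2=\alpha$, so $D=1$. This is also a contradiction.

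\medskip\noindent{\bf Case 2:} $H/Z$ is almost simple.

Let $T$ be the quasisimple normal subgroup covering its socle, and let $P$ be the stabiliser of $\ell_1$ in $T$. Then $P$ is transitive on $\ell_1^\#$. We use the list of $2$-transitive groups \cite[Section 7.7]{DM}. Proposition~\ref{hering} excludes the socle $\A_m$. For $\Sp_{2a}(2)$ it shows that $Q=3$ and that $P$ acts on $\ell_1$ through the Dickson invariant. This is the parity of the rank of $g-1$ on the natural module, and so does not depend on the quadratic form. As $H=T\times\{\pm1\}$, this contradicts \eqref{noniso}.

So $T$ is an image of $\SL_n(q)$, $\SU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$, in characteristic $r$ say. Put $R=O_r(P)$. On its chief factor $R/\Phi(R)$ the group $P$ induces a group of order $\gg m^{1/3}$, whereas $\log Q=O(\log^2m)$. By Proposition~\ref{hering}, $R$ acts trivially on $\ell_1$. For $\SL_n(q)$ with $n\ge3$, the Levi factor $\SL_{n-1}(q)$ acts trivially or naturally. In the second case $r=p$ and $O_p(T\cap H_{12})$ acts non-trivially on $\ell_1$, contrary to \eqref{noniso}. Hence $O^{r'}(P)$ acts trivially. So $\ell_1$ is a field, and $P$ acts on it by a character $\chi$ onto its multiplicative group. Let $U\le P$ be a Sylow $r$-subgroup of $T$.

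Suppose that $r\ne p$, and let $e=|U|^{-1}\sum_{u\in U}u$. Let $\ell_1,\dots,\ell_n$ be the coordinate points, which represent the $U$-orbits; in rank one take $n=2$. Since the sum is not direct, $\ell_1\subseteq\sum_{j\ne1}\ell_j$. Applying $e$ gives $\ell_1\subseteq\sum_{i=2}^n\ell_ie$. Let $D$ be $H_{12}$ in rank one, and the diagonal subgroup of $\SL_n(q)$ otherwise. Then $D$ centralises $e$ and is irreducible on each of $\ell_1,\dots,\ell_n$. So $\ell_1\cong\ell_i$ as $D$-modules for some $i\ge2$. In rank one this contradicts \eqref{noniso}. For $n\ge3$, some diagonal matrix is trivial on $\ell_1$ but not on $\ell_i$, again a contradiction.

Thus $r=p$. The semisimple $T$-module $V$ is generated by one vector of $\ell_1$. By Proposition~\ref{weights}, each irreducible constituent is $V(\chi)$, and it occurs once because $C_{V(\chi)}(U)$ has dimension $1$ over $\End_T(V(\chi))$. So $V=V(\chi)$, and $S$ is its set of highest weight vectors.

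It remains to consider $\SU_3(q)$ and ${}^2G_2(q)$. Here $H_{12}$ normalises a subgroup $X$ of $T$ that interchanges $\ell_1$ and $\ell_2$. For $\SU_3(q)$ take the $\SL_2(q)$ generated by the centres of the two root groups. For ${}^2G_2(q)$ take the $\PSL_2(q)$ centralising the involution of $T\cap H_{12}$. The pairs of $\ell_1^\#\times\ell_2^\#$ lying in a common $X$-orbit form a non-empty $H_{12}$-invariant set. Hence $X\cap P$ is transitive on $\ell_1^\#$. For $\SU_3(q)$ this is the condition of Example~\ref{GTchi}. For ${}^2G_2(q)$ it is impossible, as $|X\cap P|$ is odd and $Q-1$ is even. So $\Ga=\GG(T,\chi)$, which is listed.
\end{proof}

\begin{lemma}\label{diam2}
Only finitely many graphs in the sequence have diameter $2$.
\end{lemma}

\begin{proof}
In diameter $2$ the group $V{:}H$ has rank $3$, so Proposition~\ref{rank3} applies. Put $v=|V|=p^e$.

Suppose that $H\le\GaL_1(v)$. Then $b\le e$, and the two subdegrees differ by a factor of at most $e$. The non-principal eigenvalues $\theta>0$ and $\tau\le-2$ of $\Ga$ satisfy $b=(\theta+1)(-\tau-1)$. Taking the trace of the squared adjacency matrix gives $k(v-k)\le v(e+1)^2$. Hence $v=O(e^3)$, and $v$ is bounded.

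The other graphs $\Delta$ in Proposition~\ref{rank3} are listed in Theorem~\ref{main}, so $\Ga$ is the complement of one of them. Let $\Delta=H(2,q)$ with $q>3$ odd. The far pair $((u,w),(u,w'))$ has its sum in $S$ if and only if $w'\ne-w$, and both cases occur. So $H$ is not transitive on far pairs.

For the remaining $\Delta$, a $2$-geodesic of $\Ga$ consists of an edge $\{u,u'\}$ of $\Delta$ and a vertex $w$ adjacent in $\Delta$ to neither. The intersection of the maximal cliques of $\Delta$ on this edge is an affine line of size $q$. Fix $u$ and $w$. In each family they have at least one common neighbour in $\Delta$, but fewer than there are lines on $u$, and each such line contains at most one. So if $q\ge3$, the line $uu'$ may or may not contain a neighbour of $w$. This gives two orbits on $2$-geodesics.

For $q=2$, the only infinite family still to be excluded is $\Delta=\Bil(2,n,2)$ with $n\ge3$. Take $w=0$. Then $u,u',w$ have four common neighbours in $\Delta$ if $u$ and $u'$ have the same row space, and at most two otherwise. Again there are two orbits.
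\end{proof}

\section{Reduction to almost simple groups}\label{Reduction}

We may now assume that $\Ga$ is locally connected with $\diam(\Ga)\ge3$. In particular $b>k/3$ and $b\ge2$. If $p$ is odd, then $(x,-x)$ is not far, since $b\ge2$. So $2S=S$, and $p<2^k$. As $|V|\le p^k$, it follows that $k\to\infty$.

Given a subfield $F$ of $\End(V)$ normalised by $H$, let $\Omega$ be the set of points $xF$ with $x\in S$. Put $\nu=|\Omega|$, and let each point be joined to $\delta\nu$ others. Adjacent vectors span equal or joined points, so the graph of joined points has diameter at most $2$. Lemma~\ref{SG} gives
\begin{equation}\label{dim}
\delta\dim_FV\le\log_2\nu+2,\qquad\dim_FV=O(\sqrt k\log k).
\end{equation}
Let $Z$ be a maximal abelian normal subgroup of $H$. Note that $-1\in Z$.

\begin{lemma}\label{field}
The ring $\FF_p[Z]$ is a field with multiplicative group $Z$.
\end{lemma}

\begin{proof}
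Suppose first that $Z$ is intransitive on $S$. By Lemma~\ref{depth}(3) it is cyclic and semiregular, and by Lemma~\ref{basic}(3) it has at least three orbits. So $|H:C_H(Z)|\le|Z|\le k/3<b$. By Lemmas~\ref{ring} and \ref{algebra}, $\FF_p[Z]$ is a field contained in $\MM$. Its multiplicative group is $Z$ by maximality.

Suppose now that $Z$ is transitive, and so regular. We show that $Z$ has $\gg k$ distinct characters on $V\otimes\ov\FF_p$, contrary to \eqref{dim} with $F=\FF_p$. Fix $x\in S$. The group $H_x$ acts faithfully on $Z$, and $|H_x|\ge b$. If $Z$ is cyclic, its characters on $V$ are faithful and $H_x$ permutes them semiregularly, as required. So assume that $Z$ is not cyclic.

Call $1\ne g\in Z$ far or adjacent according as $xg$ is far from or adjacent to $x$. The elements of either kind generate $Z$, and the far ones are conjugate under $H_x$. If $g$ is adjacent, then $x(1-g)=xz$ for some $z\in Z$. So $1-g=z$ on $V$, and $g$ has no non-zero fixed vector. Some element of prime order $r$ does have one. Hence $Z\cong\FF_r^m$ with $m\ge2$, and the far elements are exactly the non-trivial elements in the kernels of the characters.

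Regard these kernels as $h$ hyperplanes of the projective space of $Z$. Each far point lies on the same number $e<h$ of them, and adjacent points lie on none. So every line through an adjacent point has $h/e\ge2$ far points and $c=r+1-h/e$ adjacent points. There are at least two adjacent points, so $2\le c\le r-1$.

If $m\ge3$, a plane through an adjacent point contains $1+(r+1)(c-1)$ of them. Projection from a far point shows that $c$ divides this number. So $c$ divides $r$, which is absurd. Thus $m=2$, and $H_x$ preserves a set of $c$ points of the projective line. So $H_x$ is an $r'$-group, and its projective image has order $O(r)$. As $|H_x|\ge r^2/3$, it contains $\gg r$ scalars. Hence each of the $h\ge r/3$ kernels belongs to $\gg r$ characters, giving $\gg r^2=k$ in all.
\end{proof}

From now on $F=\FF_p[Z]$, and $|F|=p^f$. Then $k=\nu|Z|$ and $f=O(\log k)$.

\begin{lemma}\label{solvable}
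No abelian minimal normal subgroup of $H/Z$ lies in $C_H(Z)/Z$.
\end{lemma}

\begin{proof}
Let $R/Z$ be one. Then $R$ is non-abelian, $|R/Z|=r^{2a}$, $r$ divides $|Z|$, and $\dim_FV\ge r^a$. By Lemma~\ref{cyclic}(2), $k<3|H:C_H(R)|\le3fr^{4a^2+2a}$. So $\log k=O(a^2\log r)$ and $r^a\to\infty$, and \eqref{dim} gives $\delta\to0$.

In particular some two points are not joined. Hence the far pairs are exactly the pairs spanning distinct unjoined points, and the line through two joined points lies in $\Omega$. Three non-collinear, pairwise joined points span a plane contained in $\Omega$. Indeed $|F|\ge3$, so each further point of the plane is on a line meeting the three sides in distinct points. By induction, any set of pairwise joined points spans a subspace contained in $\Omega$. The orbit $xR$ spans $V$ by Lemma~\ref{cyclic}(3), so it is not a clique. Thus $R$ is transitive on $S$, and by minimality $R/Z$ is regular on $\Omega$.

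Let $g\in R\setminus Z$ map one point to a joined point. Then it does so for every point, so $g-\alpha\in\MM$ for all $\alpha\in F$. If $g^r=1$, then the projections onto the eigenspaces of $g$ lie in $\MM$. Then $g$ fixes a point of $\Omega$, a contradiction. So the non-trivial zeros of the map $\kappa$ in \eqref{kappa} send $xF$ to unjoined points. The cosets with this property form one $H_x$-orbit, so they are all zeros of $\kappa$. Since joined pairs exist, $\kappa\ne0$. A non-zero linear or quadratic form is non-zero on at least a quarter of all vectors. Hence $\delta\ge1/4$, a contradiction.
\end{proof}

\begin{lemma}\label{component}
The group $H$ has a quasisimple normal subgroup $T$ with $C_H(T)=Z$ and $|T|\to\infty$. Every vector of $S$ generates $V$ as an $\FF_pT$-module.
\end{lemma}

\begin{proof}
If $C_H(Z)=Z$, then $b\le|H|/k\le f$, which is false for large $k$. So by Lemma~\ref{solvable}, $H$ has a component. The product of all components centralises $Z$, and its centre lies in $Z$. No component fixes a vector of $S$, for its normal closure would then be intransitive and would violate Lemma~\ref{depth}(3).

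Let $T_1,\dots,T_d$ be a conjugacy class of components, and put $t=|T_1/Z(T_1)|$. By Lemma~\ref{cyclic}(2),
\begin{equation}\label{kbound}
k<3d|\Aut(T_1)|\le3dt^2,
\end{equation}
and some module $W$ equals $W_1(x)$ for at least $k/(3d)$ vectors $x\in S$. Fix such an $x$. Then $W$ has at most $3d$ images under the product of all components.

Let $Y$ be a product of components, other than $T_1$, that stabilise $W$. As $Y$ centralises $T_1$, the group $Y_x$ is the kernel of $Y$ on $W$. It contains no component, so it lies in $Z$ and is trivial. Thus $|Y|\le k$.

At most $2\log_2(3d)$ of the $T_i$ move $W$. To see this, choose at most $\log_2(3d)$ of them whose product is transitive on the images of $W$ under $T_1\cdots T_d$. The others centralise this product, so they induce a semiregular group, of order at most $3d$. Hence $t^{\,d-1-2\log_2(3d)}\le3dt^2$, and $d$ is bounded. This applies to every class of components, so by \eqref{kbound} all components are large.

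Suppose that $T'\ne T_1$ is a component. It has no proper subgroup of index at most $3d$, so it stabilises $W$, and $|T'|\le k$. By Proposition~\ref{bors}, each $g\in T'$ has $o(k)$ conjugates in $H$, so $1-g\in\MM$ by Lemma~\ref{ring}. If $g\ne1$, then $xg\ne x$, and Lemma~\ref{cyclic}(1) shows that $1-g$ is injective on $W$. So $T'$ is a perfect Frobenius complement. By Zassenhaus' theorem $T'\cong\SL_2(5)$, which is not large.

Thus $T=T_1$ is the only component, and the last assertion is Lemma~\ref{cyclic}(3). By Lemma~\ref{solvable}, $C_H(T)\cap C_H(Z)=Z$, so $C_H(T)$ is metacyclic. It is intransitive on $S$, since the centraliser of a transitive solvable group is solvable. By Lemmas~\ref{depth}(3) and \ref{cyclic}(1), its non-trivial elements fix no non-zero vector. Suppose that $g\in C_H(T)$ induces an automorphism of order $s>1$ on $F$. The norm map is onto, so after multiplying $g$ by a scalar we have $g^s=1$. Then $g$ has a non-zero fixed vector, by Hilbert's Theorem 90. This contradiction shows that $C_H(T)=Z$.
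\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollaries~\ref{cor1} and \ref{cor2}}\label{Proof}

We continue with the notation of Section~\ref{Reduction}. The group $H/Z$ is almost simple, and its socle is alternating or of Lie type. Let $K$ be the stabiliser in $H$ of a point $xF\in\Omega$.

Suppose that $\Omega$ maps $H$-equivariantly onto a set $\Omega'$ with $|\Omega'|>1$. The far pairs map onto one orbit on pairs of distinct elements of $\Omega'$, which we call the {\it far position}. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] The far position has density greater than $1/3$. Any invariant set of pairs of distinct elements that avoids it has density at most $\delta$.
\item[(F2)] If $H$ is $2$-transitive on $\Omega'$ and the fibres have size $\beta$, then $\delta\ge1/(2\beta)$.
\end{itemize}
The first is immediate. For the second, suppose that some point is joined to no point of some other fibre. The unjoined pairs form one orbit, so no pair from these two fibres is joined. The same then holds for any two fibres, contrary to local connectivity. So every point is joined to a point of each other fibre.

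\begin{lemma}\label{alternating}
The socle of $H/Z$ is not $\A_n$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $X$ and $Y$ be the commuting perfect subgroups of $T$ covering $\A_9$ and $\A_{n-9}$. The unit group of $\FF_p[X]$ centralises $Y$ and has a section $\PSL_7(p)$, whereas $C_H(Y)/Z\le\Sy_9$. So $\FF_p[X]\not\subseteq\MM$, and Lemma~\ref{ring} gives $k=O(n^9)$.

By \cite[Theorems 5.2A and 5.2B]{DM}, $K$ stabilises a set $I(x)$ of bounded size $s$, and $K/Z$ contains the alternating group on its complement. The perfect subgroup covering this group fixes $x$. In particular $s\ge1$. If $x,y\in S$ are adjacent, it follows that each of $I(x)$, $I(y)$ and $I(x-y)$ lies in the union of the other two. Hence $I(x-y)$ contains the symmetric difference of $I(x)$ and $I(y)$.

If $s=1$, this contradicts local connectivity. By (F1), far pairs have disjoint sets $I$. Taking $|I(x)\cap I(y)|=1$ gives $2s-2\le s$, so $s=2$. The vectors with $I(x)=\{i,j\}$ form a clique, and together with $0$ they form a subspace $\ell_{ij}$. We have $\ell_{12}^\#-\ell_{13}^\#\subseteq\ell_{23}$. So the difference of two vectors of $\ell_{12}^\#$ lies in $\ell_{12}\cap\ell_{23}=0$. Thus $p=2$, $\ell_{ij}=\{0,x_{ij}\}$ and $x_{ij}+x_{jl}=x_{il}$. Therefore $V$ is the irreducible quotient of the even weight module, and $\Ga$ is listed in Theorem~\ref{main}(4).
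\end{proof}

So $T$ is of Lie type over $\FF_q$, in characteristic $r$ say, and we regard $V$ as a module for the simply connected group. Either the rank is bounded and $q\to\infty$, or $T$ is classical with natural module $M$ of dimension $n\to\infty$. Let $B$ be a Borel subgroup, $U=O_r(B)$, and $W$ the Weyl group of the $BN$-pair, with longest element $w_0$ and root groups $U_\alpha$. For a parabolic subgroup $P$, call the position $Pw_0P$ of two cosets {\it generic}. In bounded rank it has density $1-o(1)$. Our next aim is to prove
\begin{equation}\tag{$*$}
\text{$r=p$, and $U$ fixes a vector of $S$.}
\end{equation}

\begin{lemma}\label{natural}
If $n\to\infty$, $q$ is bounded and $\log k=O(n)$, then $\delta\to0$.
\end{lemma}

\begin{proof}
Otherwise $\dim_FV=O(n)$ by \eqref{dim}. By Propositions~\ref{cross} and \ref{classical}(2), $r=p$ and $V$ is a direct sum of $s$ copies of $M$ or $M^*$. A vector generates $V$ exactly when its components in $M$ are linearly independent and so are those in $M^*$. As $|xT|\le k$, the number $s$ is bounded.

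For $x,y\in S$ and random $g\in T$, the vector $x-yg$ generates $V$ with probability $1-o(1)$. Since $b>k/3$, the difference of a far pair generates $V$. So every non-zero difference of vectors of $S$ generates $V$. If $s\ge2$, this fails for $x-xg$, where $g$ fixes the first component of $x$ and moves the second. Thus $V$ is the natural module. For large $n$, Witt's lemma shows that each of its vectors is a difference of two vectors from any given non-zero $T$-orbit. So $\diam(\Ga)\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{cell}
Suppose that $(*)$ fails. Then $T$ is transitive on $\Omega$. If moreover $r=p$ and $K$ normalises a proper parabolic subgroup $P$, then the far position on the cosets of $P$ is $PsP$ for a simple reflection $s$.
\end{lemma}

\begin{proof}
Suppose that $T$ is intransitive on $\Omega$. The orbits of $ZT$ on $S$ are cliques, and there are $O(\log|T|)$ of them. So $\delta\gg1/\log|T|$, and $\dim_FV=O(\log^2|T|)$. Proposition~\ref{cross} gives $r=p$, and Lemma~\ref{depth}(1) gives $(*)$.

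For the second assertion take a $U$-orbit as in Lemma~\ref{depth}(1). It has more than one vector, so its image among the cosets of $P$ is a Schubert cell with more than one element. Every such cell contains two cosets in position $PsP$ for some simple reflection $s\notin P$.
\end{proof}

\begin{lemma}\label{bounded}
If the rank is bounded, then $(*)$ holds.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{cell} and \ref{parabolic}, $K$ normalises a proper parabolic subgroup $P$, and $K_0=K\cap T$ has order $\gg|T|^{1/2}/\log q$.

\medskip\noindent{\bf Case 1:} $P$ can be chosen so that $T$ is not $2$-transitive on its cosets.

Take a maximal such $P$. By (F1) the far position is generic, so it is not $PsP$. Hence $r\ne p$ by Lemma~\ref{cell}. If $P$ is conjugate to its opposite, then $Bw_0sB$ is not generic for a simple reflection $s=s_\alpha\notin P$, so $\delta\gg1/|U_\alpha|$. Otherwise $P$ is one of the following maximal parabolic subgroups.
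\begin{itemize}
\item The stabiliser of an $m$-space in $\SL_n(q)$, with $2\le m\le n-2$. Two $m$-spaces are in non-generic position with probability $\gg q^{3-n}$.
\item The stabiliser of a maximal totally singular subspace in $D_l(q)$, with $l\ge5$ odd. Two of the same family meet in dimension $3$ with probability $\gg q^{-3}$.
\item The stabiliser of a point or line in a $27$-dimensional geometry of $E_6(q)$. Two of these contain collinear points with a probability that is $o(1)$ and $\gg q^{-5}$.
\end{itemize}
In every case \eqref{dim} gives $\dim_FV=O(q^{e-1}\log q)$, with $e$ as in Proposition~\ref{cross}. This is a contradiction.

\medskip\noindent{\bf Case 2:} $T$ has $BN$-rank one.

Put $Q=|U/\Phi(U)|$. The torus acts on $U/\Phi(U)\cong\FF_Q$ as a subgroup of index at most $3$ in $\FF_Q^*$. The bound on $|K_0|$ gives $\beta=|P:K_0|=O(Q^{1/2}\log Q)$. By (F2) and \eqref{dim}, $\dim_FV=o(Q)$, so $r=p$. As $(*)$ fails, $K_0\cap U$ maps onto a proper subgroup of $\FF_Q$. This is a subspace over the field $\FF_{Q_0}$ generated by the image of $K_0$ in $\FF_Q^*$. Hence $\beta\ge Q_0\cdot(Q-1)/(3Q_0)\gg Q$, a contradiction.

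\medskip\noindent{\bf Case 3:} $T=\SL_n(q)$ with $n\ge3$, $P$ is the stabiliser of a $1$-space $M_0$ of the natural module $M$, and $K$ is irreducible on $M/M_0$.

Up to duality this is the only remaining case. Let $R=O_r(P)\cong(M/M_0)^*$, and note that $K$ normalises $R_x$.

Suppose that $R_x=1$. Then $R\cap K$ is cyclic, hence trivial by irreducibility. So $K_0$ embeds in the Levi factor, and by Proposition~\ref{classical} and the bound on $|K_0|$, its image contains $\SL_{n-1}(q)$. If $n\ge4$, the natural module of $\SL_{n-1}(q)$ has trivial first cohomology, so $K_0$ lies in a Levi subgroup. If $n=3$, the image has index $O(\log q)$, so $K_0$ has a central semisimple element that is not scalar on $M$. Again $K_0$ lies in a Levi subgroup. This contradicts Lemma~\ref{parabolic}.

So $R_x\ne1$, and by irreducibility $M_0$ is the only $1$-space fixed by $R_x$. Thus the vectors of $S$ fixed by $R_x$ lie in the block over $M_0$, which is a clique. Together with $0$ they therefore form an $R$-invariant subspace $\ell$. All vectors in this block have stabilisers of the same order in $R$. So $R/R_x$ is semiregular on $\ell^\#$, and $|R:R_x|\le r$. An $\FF_r$-hyperplane of $R$ contains a unique $\FF_q$-hyperplane, so irreducibility gives $R_x=R$.

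Now $N_H(P)$ is transitive on $\ell^\#$. By Proposition~\ref{hering}, $\SL_{n-1}(q)$ acts on $\ell$ trivially or naturally. In the second case $K$ would normalise a non-trivial unipotent subgroup of $\SL_{n-1}(q)$, contrary to irreducibility. So $O^{r'}(P)$ fixes $x$, and $r\ne p$ since $(*)$ fails. By (F2), $\delta\ge1/(2q)$, and $\dim_FV=O(q\log q)$. This contradicts Proposition~\ref{cross}.
\end{proof}

\begin{lemma}\label{unbounded}
If $n\to\infty$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Suppose not. We first show that $k\le q^{O(n)}$. If $r=p$, take a $U$-orbit as in Lemma~\ref{depth}(1). Some root element $g\in U$ moves a vector in it, so $1-g\notin\MM$. Lemma~\ref{ring} gives $b\le|H:C_H(g)|\le q^{O(n)}$.

If $r\ne p$, take $X\cong\SL_5(q)$ supported on a summand of $M$ of dimension at most $10$, and let $Y$ be the quasisimple classical group on the complementary summand. The unit group of $\FF_p[X]$ centralises $Y$. It has a section $\PSL_{15}(p)$, because non-trivial $X$-modules in characteristic $p$ have dimension at least $q^4-1$ \cite{LS}. But the non-abelian simple sections of $C_H(Y)$ are sections of $\GL_{10}(q^2)$, whose $p$-subgroups have sectional rank less than $20$. So $\FF_p[X]\not\subseteq\MM$, and again $b\le q^{O(n)}$.

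Next we show that one of the following holds, where $M_0$ is a non-zero subspace of bounded dimension.
\begin{itemize}
\item[(a)] $K$ stabilises a non-degenerate subspace or non-singular point $M_0$; or $T$ is linear and $K$ stabilises a decomposition $M=M_0\oplus M_1$; or $T$ is symplectic, $q$ is even and $K$ stabilises a quadratic form.
\item[(b)] $K$ stabilises a flag $\{M_0,M_1\}$ with $M_0<M_1<M$ and $M_1$ of bounded codimension, where $M_1=M_0^\perp$ unless $T$ is linear.
\item[(c)] $T$ is linear and, up to duality, $K$ stabilises $M_0$ and contains its pointwise stabiliser in $T$.
\end{itemize}
This follows from Proposition~\ref{classical}(1), unless $T$ is linear and $H$ induces no graph automorphism. In that case $M$ has a $K$-composition factor of dimension $n-O(1)$. By Proposition~\ref{classical}, $K$ induces at least the special linear group on it. If (b) fails, then up to duality this factor is $M/M_0$. Let $K_1$ be the pointwise stabiliser of $M_0$ in $K\cap T$. It induces $\SL(M/M_0)$, with kernel $\Hom(M/M_0,M_2)$ for some $M_2\le M_0$. Vanishing of first cohomology gives $[M,K_1]\cap M_0=M_2$. Both $M_2$ and $[M,K_1]$ are $K$-invariant. So (a) holds if $M_2=0$, (c) holds if $M_2=M_0$, and (b) holds otherwise.

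\medskip\noindent{\bf Case (a).} Consider first a subspace $M_0$. For random $g\in T$, let $A$ be the matrix of inner products between a basis of $M_0$ and its image under $g$. By Witt's lemma, the distribution of $A$ tends to the uniform one as $n\to\infty$. Let $\iota$ be $(\det A)^2$, or the norm of $\det A$ in the unitary case, divided by the two Gram determinants. For a non-singular point, divide instead by the two values of the quadratic form. For a decomposition with projection $\pi$ onto $M_0$, let $\iota$ be the determinant of $\pi^g\pi$ on $M_0$, which is a product of two such random determinants.

Up to field automorphisms, $\iota$ depends only on the position of the pair. It takes each value with probability $O(1/q)+o(1)$, so $q$ is bounded by (F1). Then the events $\iota=0$ and $\iota\ne0$ both have probability $\gg1$. So $\delta\gg1$, contrary to Lemma~\ref{natural}.

For a quadratic form $\mathsf Q$, write $\mathsf Q^g=\mathsf Q+(v,\cdot)^2$ and put $\iota=\mathsf Q(v)$. This is asymptotically uniform on the $q/2$ elements of trace zero, so the same argument applies if $q>2$. Let $q=2$. If $K$ contains $\Omega^\pm_n(2)$, then (F2) gives $\delta\ge1/4$, contrary to Lemma~\ref{natural}. Otherwise Proposition~\ref{classical}(1), applied to the orthogonal group, shows that $K$ stabilises a subspace as in (a) or (b).

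\medskip\noindent{\bf Case (b).} Two flags satisfy $M_0\le M_1'$ and $M_0'\le M_1$ with probability at least $q^{-O(1)}$, and they fail to do so with probability $\gg1$. So $\dim_FV\le nq^{O(1)}$ by (F1) and \eqref{dim}, and hence $r=p$. By Lemma~\ref{cell} the far position is $PsP$. This has density $o(1)$ unless the flags are the points of a polar space, and then it is collinearity. In that case (F1) shows that $q$ is bounded and $\delta\gg1$, contrary to Lemma~\ref{natural}.

\medskip\noindent{\bf Case (c).} The pointwise stabiliser of $M_0$ is perfect, so it fixes $x$. If $\dim M_0=1$, it contains a Sylow $r$-subgroup, so $r\ne p$. Then (F2) gives $\dim_FV=O(nq\log q)$, contrary to Proposition~\ref{cross}.

So $\dim M_0\ge2$. By (F1), subspaces in the far position intersect trivially. Hence $r\ne p$ by Lemma~\ref{cell}, and $1-g\in\MM$ for every transvection $g$. Let $R$ be the group of transvections with a given axis $\Pi$. By Lemma~\ref{depth}(2), some $y\in S$ has $|R:R_y|=r$. Let $M_0'$ be the subspace attached to $y$. If $M_0'\le\Pi$, then $R$ fixes $y$. If not, the stabiliser of $M_0'$ in $R$ has order $q^{\dim M_0-1}<|R|/r$. Both are contradictions.
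\end{proof}

Thus $(*)$ holds. We no longer assume in advance that $T$ is transitive on $\Omega$.

\begin{lemma}\label{highest}
The $\FF_pT$-module $V$ is irreducible, $F=\End_T(V)$, and $S$ is the set of all highest weight vectors.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_t$ with each $V_i$ irreducible. Let $P_i$ be the stabiliser of $C_{V_i}(U)$, and put $P=\bigcap P_i$. A $U$-fixed vector of $S$ generates $V$. So its components are non-zero, the $V_i$ are pairwise non-isomorphic, and its stabiliser in $T$ lies between $O^{p'}(P)$ and $P$. Hence $S\cap C_V(U)$ is a proper block, and $\ell=S_0\cap C_V(U)$ is a $B$-invariant subspace. It projects isomorphically onto each $C_{V_i}(U)$. By Proposition~\ref{weights} the $P_i$ are distinct. They are conjugate under $\Aut(T)$, so $t\le6$.

Suppose that $t\ge2$. Take $x\in\ell^\#$ and $g\in O^{p'}(P_1)\setminus P_2$. Then $x-xg$ is non-zero with first component zero, so $(x,xg)$ is far. Thus the vectors of every far pair agree in some component. This gives $b\le6k/|T:P_1|$, a contradiction. So $t=1$ and $\ell=C_V(U)$. Finally $\End_T(V)^*$ preserves $S$, so it lies in $C_H(T)=Z$.
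\end{proof}

We can now identify $\Omega$ with the cosets of $P$. Let $\lambda$ be the highest weight, and let $\mathcal A=\ell W$ be the standard apartment. Its points are weight spaces for distinct weights. The next proof uses retractions in the manner of Gelfand and Serganova~\cite{GS}.

\begin{lemma}\label{reflection}
Let $a,a'\in\mathcal A$ be distinct and not in the far position. Then $a'=as_\alpha$ for a reflection $s_\alpha\in W$ such that $|U_\alpha|=|F|$ and $\langle U_\alpha,U_{-\alpha}\rangle$ acts on $a+a'$ as $\SL_2(F)$.
\end{lemma}

\begin{proof}
Let $z$ be any third point on the line $a+a'$. Then $z\in\Omega$. For $w\in W$, the Bruhat decomposition gives a unique $a_w\in\mathcal A$ with $z\in a_wU^w$. The vectors spanning $z$ have a non-zero component in the weight space $a_w$, so $a_w\in\{a,a'\}$. If $U^w$ fixes one of $a,a'$, then $a_w$ is the other. So $a_w$ differs on two adjacent chambers.

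After conjugating, we have $z\in aU\cap a'U^s$ for a simple reflection $s=s_\alpha$. Then $a$ and $a'$ lie in one orbit of $\langle B,s\rangle$, so $a'=as$. Write $U=U_\alpha R$ with $R=O_p(\langle B,s\rangle)$, and grade the weights by their level with respect to this parabolic subgroup. The points $a$, $a'$ and $z$ lie in one level. The group $U_\alpha$ preserves levels, while $R$ only adds terms of higher level. Hence $z\in aU_\alpha$.

The group $\langle U_\alpha,U_{-\alpha}\rangle$ is $2$-transitive on the orbit of $a$, which has $|U_\alpha|+1$ points. We have shown that this orbit contains the line through two of its points, so it is a projective subspace. As $|U_\alpha|$ is a power of $p$, it is a line.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} It remains to obtain a contradiction in the situation of Lemma~\ref{highest}. First note that $S$ is not the set of all non-zero singular vectors of a non-degenerate quadratic or Hermitian form. Indeed, every non-singular vector lies on a hyperbolic line and so is a sum of two singular vectors, whereas $\diam(\Ga)\ge3$. Also $S\ne V^\#$. In particular, $V$ is not the natural module of a classical group.

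\medskip\noindent{\bf Claim 1:} $T$ is not $2$-transitive on $\Omega$.

Otherwise all pairs of points are joined, and each line through two points of $\Omega$ contains the same number $m\ge3$ of them. Adjoining one point at a time gives $\nu\ge(m-1)^{d-1}$, where $d=\dim_FV$. The stabiliser of two points preserves the line through them. Its orbits on the other points have length at least $q-1$ for $\SL_n(q)$ with $n\ge3$, and at least $(q-1)/2$ in rank one. Hence $d\le n$ for $\SL_n(q)$, $d\le3$ for $\Sz(q)$, and $d\le4$ for $\SU_3(q)$ and ${}^2G_2(q)$. Only the natural modules of $\SL_n(q)$ and $\SU_3(q)$ satisfy these bounds. This proves the claim.

\medskip

Let $W_J$ be the stabiliser of $\ell$ in $W$. Identify $\mathcal A$ with the orbit $vW$ in the reflection representation, where $v$ is the sum of the fundamental weights at the nodes outside $J$.

\medskip\noindent{\bf Claim 2:} $J$ omits exactly one node. Up to diagram symmetry it is the second node of $A_l$ with $l\ge3$, the first node of $B_l$ or $D_l$, a spin node of $D_5$, the first node of $E_6$, the last node of $B_3$, or a node of a dihedral group of order $12$ or $16$.

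Call $v'\in vW$ {\it bad} if it is neither $v$ nor the image of $v$ under a reflection. By Lemma~\ref{reflection}, bad vectors are in the far position relative to $v$. In bounded rank they therefore all lie in the generic class $vw_0W_J$. In unbounded rank they all differ from $v$ in the same number of standard coordinates. Note that a reflection of a classical Weyl group changes at most two coordinates.

If $W$ is dihedral and $J=\emptyset$, then $vs_1s_2$ is bad and not generic. So assume that the rank $l$ is at least $3$.

In type $A_l$, if $v$ has three distinct entries, there are bad vectors changing three and four coordinates. If it has two distinct entries, each of multiplicity at least $3$, there are bad vectors changing four and six. By Claim~1 this leaves the second node.

In types $B_l$ and $D_l$, suppose that $v$ has at least two non-zero coordinates. If it also has a zero coordinate, a change $(c,c',0)\mapsto(-c,0,c')$ gives a bad vector that is not generic. For large $l$ there is also one changing four coordinates. So $v$ has no zero coordinate. Changing four or six signs shows that $l$ is bounded. Generic vectors have the same absolute values as $v$ in each coordinate. Exchanging two coordinates of different absolute value, and negating one or two others, would give a bad vector that is not generic. So all absolute values are equal. Changing three signs in type $B_l$, or four in type $D_l$, now leaves only $B_3$, $D_4$ and $D_5$.

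In types $F_4$, $E_6$, $E_7$ and $E_8$ there are $24$, $36$, $63$ and $120$ reflections. The generic class has $|W_J:W_J\cap W_J^{w_0}|$ elements, which is at most $20$ for $E_6$ and is $1$ otherwise. So the only possible orbits $vW$ have lengths $24$ for $F_4$, $27$ for $E_6$, and $56$ for $E_7$. In the first and last of these, $v$ has only $15$ and $27$ other images under reflections, which is too few. This proves the claim.

\medskip

Let $s$ be the simple reflection outside $J$. The position of $(v,vs)$ is not far. In bounded rank this holds because it is not generic. In type $A_l$ it holds because bad vectors exist. For the points of a polar space of unbounded rank, (F1) would otherwise make $q$ bounded and $\delta\gg1$, contrary to Lemma~\ref{natural}. By Lemma~\ref{reflection}, the rank one subgroup at $s$ generates from $\ell$ a module of dimension $2$. The rank one subgroups at the nodes of $J$ fix $\ell$.

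Consider the cases of Claim~2 other than the last node of $B_3$ and the dihedral groups of order $12$ and $16$. By the previous paragraph, $\lambda$ is a Frobenius twist of a fundamental weight belonging to the node $s$. The first node of $B_l$ or $D_l$ then gives the natural module of a classical group, which is excluded. For $l=2$ we use here the isomorphisms of types $C_2\cong B_2$ and ${}^2A_3\cong{}^2D_3$, and note that the node of $\SU_5(q)$ with rank one subgroup $\SU_3(q)$ cannot occur. The nodes of $A_l$, $D_5$ and $E_6$ give $\Alt(l+1,q)$, $VD_5(q)$ and $VE_6(q)$, which are listed.

In the remaining cases, some non-generic vector is the image of $v$ under a reflection $s_\beta$ not conjugate to $s$. For $B_3$ change two signs, and for a polygon take a vertex at distance $2$. By Lemma~\ref{reflection}, both classes of root groups have order $|F|$. So $T$ is untwisted, of type $B_3$, $C_3$ or $G_2$. After a Frobenius twist, $\lambda$ is the fundamental weight at $s$, and $\langle\lambda,\beta^\vee\rangle$ is a power of $p$. For $C_3$ this forces $p=2$. For the adjoint weight of $G_2$ it forces $p=3$. Up to the exceptional isogenies, $V$ is therefore the spin module of $B_3(q)$ or the minimal module of $G_2(q)$. Then $S$ is the set of all non-zero singular vectors in dimension $8$ or $7$, or is $V^\#$ in dimension $6$. These were excluded at the start, and the proof is complete. \qed

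\medskip
\noindent{\bf Proofs of Corollaries~\ref{cor1} and \ref{cor2}.} Corollary~\ref{cor1} follows from Theorem~\ref{main} and Proposition~\ref{jin}. A non-complete locally connected graph has girth $3$, and the graphs $\GG(T,\chi)$ are not locally connected. All other graphs in Theorem~\ref{main} are distance transitive, as are the complements of $H(2,q)$. This gives Corollary~\ref{cor2}. \qed

\end{document}
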